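# A short proof of Kong's theorem on quantum affine vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong constructed ħ-adic quantum vertex algebras whose φ-coordinated modules are the restricted, respectively the restricted integrable, modules of a quantum affinization algebra. We give a direct proof of his theorem. The algebras are quotients of a polynomial ring on which the vertex operators, the Yang–Baxter operator and the module actions have closed formulas. The correspondence for restricted modules, including the Serre relations, is proved without quoting any result. The remaining statements use only classical facts about affine Lie algebras and the existence of one nonzero integrable module.

## 1. The theorem

### 1.1 Conventions

Put $K=\mathbb C[[\hbar]]$, $q=e^\hbar$ and $\delta(\zeta)=\sum_{n\in\mathbb Z}\zeta^n$. Let $\theta$ denote the Euler operator $\zeta\,d/d\zeta$ in the variable at hand. All modules are topologically free over $K$.

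A series of operators in $z_1,\dots,z_n$ is *regular* if, on each vector and modulo each power of $\hbar$, the exponents of each variable are bounded below. A *field* is a regular series in one variable. On a vector and modulo a power of $\hbar$, the homogeneous components of a regular series are Laurent polynomials. So we may substitute $z_s=c_sz$ with $c_s\in K^\times$, or $z_s=ze^{u_s}$, and the latter substitution is injective. Also, a regular series vanishing to order $k$ at $z_1=z_2$ is $(z_1-z_2)^k$ times a regular series.

Let $R=\mathbb C[\zeta^{\pm1},(1-\zeta)^{-1}][[\hbar]]$. For $\rho\in R$, we expand $\rho(w/z)$ in ascending powers of $w/z$, and $\rho(e^{\pm u})$ in $\mathbb C((u))[[\hbar]]$.

We recall the definitions from [EK, Li1, Li2], in the form used in [K1]. An *ħ-adic nonlocal vertex algebra* is a module $V$ with a vector $1$ and a linear map $a\mapsto Y(a,z)=\sum a_nz^{-n-1}$ to fields on $V$. One requires $Y(1,z)=\mathrm{id}$ and $Y(a,z)1\in a+zV[[z]]$. One also requires that, for all $a,b$, modulo each power of $\hbar$ and for large $k$,

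$$(z-w)^kY(a,z)Y(b,w)\ \text{ is regular, with value }\ u^kY(Y(a,u)b,w)\ \text{ at } z=w+u. \tag{1.1}$$

Write $\partial a=a_{-2}1$. The algebra is an *ħ-adic quantum vertex algebra* if it has a map $S(z):V\hat\otimes V\to V\hat\otimes V\hat\otimes\mathbb C((z))[[\hbar]]$ with the following properties:

- $S(z)(1\otimes a)=1\otimes a$, $\ [\partial\otimes1,S(z)]=-S'(z)$, and $S^{21}(z)S(-z)=1$;
- $S^{12}(z)S^{13}(z+w)S^{23}(w)=S^{23}(w)S^{13}(z+w)S^{12}(z)$;
- (hexagon) $S(z)(Y(w)\otimes1)=(Y(w)\otimes1)S^{23}(z)S^{13}(z+w)$;
- ($S$-locality) modulo each power of $\hbar$, some power of $z-w$ kills $Y(a,z)Y(b,w)-Y(w)(1\otimes Y(z))S(w-z)(b\otimes a)$.

A *φ-coordinated module* is a module $W$ with a linear map $Y_W$ from $V$ to fields on $W$. One requires $Y_W(1,z)=\mathrm{id}$ and, in the same sense as (1.1),

$$(1-w/z)^kY_W(a,z)Y_W(b,w)\ \text{ is regular, with value }\ (1-e^{-u})^kY_W(Y(a,u)b,w)\ \text{ at } z=we^u. \tag{1.2}$$

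### 1.2 Drinfeld's relations

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, and fix an order on the finite set $I$. Let $r_i$ be relatively prime positive integers with $d_{ij}=r_ia_{ij}$ symmetric, and let $r$ be their least common multiple. Fix $\ell\in\mathbb C$ and put

$$q_i=q^{r_i},\qquad \kappa=r\ell,\qquad \gamma=q^\kappa,\qquad g_{ij}(\zeta)=\frac{q^{d_{ij}}-\zeta}{1-q^{d_{ij}}\zeta}\in1+\hbar R .$$

Note that $g_{ij}(1/\zeta)=g_{ij}(\zeta)^{-1}$ in $R$. The quantum affinization $U_\hbar(\hat{\mathfrak g})$ has a central generator $c$ and currents

$$X_i^\pm(z)=\sum_n X^\pm_{i,n}z^{-n},\qquad \phi_i^\pm(z)=\exp\Big(\pm\hbar h_{i,0}\pm(q-q^{-1})\sum_{\pm n>0}h_{i,n}z^{-n}\Big).$$

A module is *restricted of level $\ell$* if $c=\ell$ and these currents are fields. Put

$$e_i(z)=X_i^+(z),\quad f_i(z)=X_i^-(z/\gamma),\quad A_i(z)=\phi_i^+(\gamma^{-1/2}z),\quad B_i(z)=\phi_i^-(\gamma^{1/2}z).$$

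With $g=g_{ij}$, the defining relations (Q1)–(Q7) of [K1] become the following.

**(D1)** The $A$'s commute with each other, so do the $B$'s, and
$$A_i(z)B_j(w)=g(w/z)\,g(\gamma^2w/z)^{-1}B_j(w)A_i(z).$$

**(D2)**
$$\begin{aligned}A_i(z)e_j(w)&=g(w/z)\,e_j(w)A_i(z),& A_i(z)f_j(w)&=g(w/z)^{-1}f_j(w)A_i(z),\\ e_j(z)B_i(w)&=g(w/z)\,B_i(w)e_j(z),& f_j(z)B_i(w)&=g(\gamma^2w/z)^{-1}B_i(w)f_j(z).\end{aligned}$$

**(D3)** $(z-q^{d_{ij}}w)e_i(z)e_j(w)=(q^{d_{ij}}z-w)e_j(w)e_i(z)$, and the same for the $f$'s with $q^{-1}$ in place of $q$.

**(D4)**
$$[e_i(z),f_j(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\Big(A_i(z)\delta(w/z)-B_i(z)\delta(\gamma^{-2}w/z)\Big).$$

**(D5)** For $i\ne j$ and $m=1-a_{ij}$,
$$\operatorname{Sym}_{z_1,\dots,z_m}\sum_{k=0}^m(-1)^k\begin{bmatrix}m\\k\end{bmatrix}_{q_i}e_i(z_1)\cdots e_i(z_k)\,e_j(w)\,e_i(z_{k+1})\cdots e_i(z_m)=0,$$
and the same for the $f$'s.

A *weight module* carries an operator $d$ with $[d,a(z)]=-za'(z)$ for all currents (respectively all vertex operators), and is the sum of the joint eigenspaces of $d$ and the Cartan zero modes. It is *integrable* if the $X_{i,n}^\pm$ act locally nilpotently. Since modules are complete, sums of eigenspaces are completed, and local nilpotence is meant modulo each power of $\hbar$.

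### 1.3 Statement

**Theorem** (Kong [K1]).

**(A)** *For every $\ell\in\mathbb C$ there is an ħ-adic quantum vertex algebra $V=V_{\hat{\mathfrak g},\hbar}(\ell,0)$ whose category of φ-coordinated modules is isomorphic to the category of restricted $U_\hbar(\hat{\mathfrak g})$-modules of level $\ell$.*

**(B)** *For $\ell\in\mathbb Z_{>0}$, $V$ has a quotient ħ-adic quantum vertex algebra $L=L_{\hat{\mathfrak g},\hbar}(\ell,0)$ whose φ-coordinated modules correspond to the restricted modules on which all $X^\pm_{i,n}$ are locally nilpotent. In particular, its weight modules correspond to the restricted integrable modules of level $\ell$.*

**(C)** *If moreover $\mathfrak g$ is a finite-dimensional simple Lie algebra, then $L/\hbar L$ is the simple affine vertex algebra $L_{\hat{\mathfrak g}}(\ell,0)$.*

The text of [K1] imposes (D5) only when $a_{ij}<0$, whereas [K2] includes the pairs with $a_{ij}=0$. Our proof covers both conventions: for the first, omit those pairs from (R2) below.

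### 1.4 Earlier work and what is new

The problem goes back to Frenkel and Jing [FJ]. Kožić [Ko] treated the classical types using $R$-matrix presentations. Kong's proof of the general theorem has four main parts.

1. An auxiliary algebra is built abstractly. It is shown to be a quantum vertex algebra using free vertex algebras and deformation by vertex bialgebras [JKLT].
2. The Yang–Baxter operator is evaluated on each relation paired with each generator.
3. Modules are handled through Li's generation theorems and results transferring relations between additive and multiplicative variables.
4. The Serre and integrability conditions are imported from [CJKT1, Theorem 5.17] and [DM].

The more general 2026 treatment [K2] again uses an abstract universal algebra and vertex bialgebras. I know of no simpler earlier proof.

What is new here is the proof, which replaces these four parts as follows.

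1. The auxiliary algebra is a polynomial ring with the explicit product (2.1).
2. The closed formula (3.2) shows that the Yang–Baxter operator passes to the quotients.
3. Modules are given directly by normal ordering (4.2).
4. The Serre condition follows from one explicit recursion (5.4). The integrability condition reduces to the classical one by comparing $\hbar$-adic orders (Lemma 7). This gives both directions of (B), with no weight hypothesis.

Section 8 checks that our algebras are Kong's.

Several ideas are borrowed. Formula (2.1) is Borcherds' bicharacter construction [Bo]; see also [AB]. The change of currents (4.3) and the choice of relations are Kong's. Expressing Serre relations as vanishing conditions is due to Enriquez [En], Ding–Jing [DJ] and Chen–Jing–Kong–Tan [CJKT1]. The vanishing condition for integrable modules is due to Ding and Miwa [DM]. None of their results is assumed.

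### 1.5 Quoted results

Part (A) uses no quoted result. Part (B) uses (F1), and part (C) uses all three of the following.

**(F1)** On a restricted $\widehat{\mathfrak{sl}}_2$-module of level $k\in\mathbb Z_{>0}$, all modes of $e(z)$ and $f(z)$ are locally nilpotent if and only if $e(z)^{k+1}=f(z)^{k+1}=0$. See [DLM, §3] and [LL, §6.6].

**(F2)** Let $\mathfrak g$ be finite-dimensional simple, and write $\Delta=z^{-1}\delta(w/z)$. The affine Lie algebra $\hat{\mathfrak g}$ is presented by a central element $c$ and the modes of $h_i(z),x_i^\pm(z)$, with relations
$$\begin{gathered}{}[h_i(z),h_j(w)]=d_{ij}rc\,\partial_w\Delta,\qquad [h_i(z),x_j^\pm(w)]=\pm d_{ij}x_j^\pm(w)\Delta,\\ [x_i^+(z),x_j^-(w)]=\delta_{ij}r_i^{-1}\big(h_i(w)\Delta+rc\,\partial_w\Delta\big),\qquad (z-w)^{1-\delta_{ij}}[x_i^\pm(z),x_j^\pm(w)]=0,\\ \operatorname{ad}x_i^\pm(z_1)\cdots\operatorname{ad}x_i^\pm(z_{1-a_{ij}})\,x_j^\pm(w)=0\quad(i\neq j).\end{gathered}$$
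See [MRY, CJKT2]. For $\ell\in\mathbb Z_{>0}$ and a long root vector $x$, the simple module $L_{\hat{\mathfrak g}}(\ell,0)$ is the vacuum module modulo the submodule generated by $(x_{-1})^{\ell+1}1$. See [LL, §6.6].

**(F3)** For such $\mathfrak g$ and $\ell$, there is a nonzero restricted integrable $U_\hbar(\hat{\mathfrak g})$-module of level $\ell$. This is Lusztig's deformation theorem [Lu], read in Drinfeld's presentation [Dr, Be].

## 2. The construction

Let
$$P=\mathbb C[\partial^nh_i,\ \partial^nx_i^\pm: i\in I,\ n\ge0][[\hbar]]$$
be the commutative polynomial ring with its derivation $\partial$. Write $a[u]=e^{u\partial}a$.

A *letter of colour $i$* is $x_i^+$, $x_i^-$ or $\eta_i=1+\epsilon h_i$. Here $\epsilon^2=0$, and each occurrence of an $\eta$ has its own $\epsilon$. A *word* is a product $\mathbf a=\prod_sa_s[u_s]$ of shifted letters.

Up to factorials, the coefficients of words in the $u$'s and $\epsilon$'s are exactly the monomials of $P$. So a formula on words defines a $K$-linear map on $P$, provided that it is symmetric in the pairs $(a_s,u_s)$ and that setting an $\epsilon$ to zero deletes the corresponding letter. Likewise, multilinear identities can be checked on words.

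Put
$$F(x)=\frac{q^x-q^{-x}}x,\qquad T(x)=\frac{\gamma^x-\gamma^{-x}}{F(x)},\qquad p_{ij}=\gamma^{-\theta}F(\theta)^{-1}\log g_{ij}\in R .$$
These make sense because $F$ is $2\hbar$ times a unit of $\mathbb C[x][[\hbar]]$. The series $F$ is even and $T$ is odd. Modulo $\hbar$,
$$T(x)\equiv\kappa x,\qquad p_{ij}\equiv d_{ij}\frac{1+\zeta}{2(1-\zeta)}.$$

Let $\nu_{ij}$ be $1$, $1-\zeta$ or $-\zeta$ according as $i<j$, $i=j$ or $i>j$. For letters $a,b$ define invertible *contractions* $\rho_{a,b}(\zeta)$ by
$$\begin{gathered}\rho_{\eta_i,\eta_j}=1+\epsilon\epsilon'\,T(\theta)p_{ij},\qquad \rho_{\eta_i,x_j^\pm}=1\pm\epsilon p_{ij},\qquad \rho_{x_i^\pm,\eta_j}=1\mp\epsilon p_{ij},\\ \rho_{x_i^\pm,x_j^\pm}=\frac{\nu_{ij}}{1-q^{d_{ij}}\zeta},\qquad \rho_{x_i^+,x_j^-}=\big((1-\zeta)(1-\gamma^{-2}\zeta)\big)^{-\delta_{ij}},\qquad \rho_{x_j^-,x_i^+}(\zeta)=\frac{\rho_{x_i^+,x_j^-}(1/\zeta)}{g_{ij}(\zeta)} .\end{gathered}$$

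For words $\mathbf a=\prod a_s[u_s]$ and $\mathbf b=\prod b_{s'}[u'_{s'}]$, put
$$\rho_{\mathbf a,\mathbf b}(\zeta)=\prod_{s,s'}\rho_{a_s,b_{s'}}(e^{u'_{s'}-u_s}\zeta),$$
expanded as a power series in $u,u'$. Define

$$Y(\mathbf a,z)\mathbf b=\rho_{\mathbf a,\mathbf b}(e^{-z})\,\mathbf a[z]\,\mathbf b, \tag{2.1}$$

$$S(z)(\mathbf a\otimes\mathbf b)=\sigma_{\mathbf a,\mathbf b}(z)\,\mathbf a\otimes\mathbf b,\qquad \sigma_{\mathbf a,\mathbf b}(z)=\frac{\rho_{\mathbf b,\mathbf a}(e^z)}{\rho_{\mathbf a,\mathbf b}(e^{-z})}. \tag{2.2}$$

**Proposition 1.** *$P$ is an ħ-adic quantum vertex algebra, topologically generated by the $h_i$ and $x_i^\pm$.*

*Proof.* We have $Y(1,z)=\mathrm{id}$ and $Y(a,z)1=e^{z\partial}a$. By (2.1),

$$Y(\mathbf a,z)Y(\mathbf b,w)\mathbf c=\rho_{\mathbf a,\mathbf b}(e^{w-z})\cdot\Big(\rho_{\mathbf a,\mathbf c}(e^{-z})\,\rho_{\mathbf b,\mathbf c}(e^{-w})\,\mathbf a[z]\,\mathbf b[w]\,\mathbf c\Big). \tag{2.3}$$

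The bracket is regular. For fixed coefficients of $\mathbf a,\mathbf b$ and modulo a power of $\hbar$, a power of $z-w$ independent of $\mathbf c$ clears the pole of the first factor. Also $Y(Y(\mathbf a,u)\mathbf b,w)\mathbf c$ equals $\rho_{\mathbf a,\mathbf b}(e^{-u})$ times the bracket at $z=w+u$. This proves (1.1).

The bracket is symmetric in $(\mathbf a,z)$ and $(\mathbf b,w)$, which gives $S$-locality. The Yang–Baxter equation holds because $S$ multiplies words by scalars. The vacuum and unitarity identities are immediate from (2.2). The hexagon identity reads
$$\sigma_{\mathbf a[w]\mathbf b,\mathbf c}(z)=\sigma_{\mathbf a,\mathbf c}(z+w)\,\sigma_{\mathbf b,\mathbf c}(z),$$
which holds by definition. Taking $\mathbf b=1$ and differentiating at $w=0$ gives $[\partial\otimes1,S]=-S'$.

Finally, $a[z]\mathbf b=\rho_{a,\mathbf b}(e^{-z})^{-1}Y(a,z)\mathbf b$ proves generation, by induction on the length of a word. ∎

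Let $E_i=\exp(-\gamma^{-\partial}F(\partial)h_i)$, an ordinary exponential in the ring $P$. Write $\operatorname{Sing}_u$ for the part with negative powers of $u$. Consider the following elements of $P$.

**(R1)** The coefficients of
$$C_i(u)=\operatorname{Sing}_uY(x_i^+,u)x_i^--\frac1{q_i-q_i^{-1}}\Big(\frac1u-\frac{E_i}{u+2\kappa\hbar}\Big).$$
The last bracket is expanded in powers of $\hbar$, and is divisible by $\hbar$.

**(R2)** $\displaystyle x_j^\pm\prod_{s=0}^{-a_{ij}}x_i^\pm[(a_{ij}+2s)r_i\hbar]$, for $i\ne j$.

**(R3)** $\displaystyle\prod_{s=0}^{k_i}x_i^\pm[2sr_i\hbar]$, where $\ell\in\mathbb Z_{>0}$ and $k_i=\kappa/r_i$.

By an *ideal* we mean a closed submodule $J$ such that $a_nb,\,b_na\in J$ whenever $a\in J$, and such that $\hbar a\in J$ implies $a\in J$. Then $P/J$ is torsion-free, separated and complete, so it is an ħ-adic nonlocal vertex algebra.

**Definition.** $V$ is the quotient of $P$ by the ideal generated by (R1) and (R2). $L$ is the quotient by the ideal generated by (R1), (R2) and (R3).

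## 3. The Yang–Baxter operator descends

**Proposition 2.** *$V$ and $L$ are ħ-adic quantum vertex algebras, with $S$ induced from $P$.*

*Proof.* For $\xi\in\mathbb C[u]$ define a derivation $D_i(\xi)$ of the ring $P$ by
$$D_i(\xi)\,x_j^\pm[u]=\pm\delta_{ij}\,\xi(u)\,x_j^\pm[u],\qquad D_i(\xi)\,h_j[u]=\delta_{ij}\,T(\partial_u)\xi(u).$$
Put $\chi_{x_i^\pm}=\pm1$ and $\chi_{\eta_i}=\epsilon T$. Every word is an eigenvector of $D_i(\xi)$. The eigenvalue is $\sum\chi_{a_s}(\partial_{u_s})\xi(u_s)$, summed over the letters of colour $i$. Hence (2.1) gives

$$D_i(\xi)\,Y(a,z)b=Y\big(D_i(\xi(\cdot+z))a,z\big)b+Y(a,z)\,D_i(\xi)b. \tag{3.1}$$

Let $G_{ij}(z)=\log g_{ij}(e^z)$, an odd element of $\hbar\mathbb C((z))[[\hbar]]$. For letters $a,b$ of colours $i,j$ we have
$$\log\sigma_{a,b}(z)=\chi_a(\partial_z)\chi_b(-\partial_z)G_{ij}(z).$$
Indeed, for two $x$'s the contractions give $\sigma=g_{ij}(e^z)$ when the signs agree, and its inverse when they differ. The other cases follow from
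$$p_{ij}(e^z)+p_{ij}(e^{-z})=(\gamma^{-\partial_z}-\gamma^{\partial_z})F(\partial_z)^{-1}G_{ij}=-T(\partial_z)G_{ij}$$
and the oddness of $T$. Taylor's formula for $G_{ij}(z+u-u')$ now yields

$$S(z)=\exp\Big(\sum_{i,j\in I}\ \sum_{m,n\ge0}\frac{(-1)^n}{m!\,n!}\,G_{ij}^{(m+n)}(z)\ D_i(u^m)\otimes D_j(u^n)\Big). \tag{3.2}$$

On each vector this is a finite sum modulo each power of $\hbar$. So it suffices to show that the $D_i(\xi)$ preserve the defining ideal $J$.

By (3.1), the elements of $J$ that every $D_i(\xi)$ maps into $J$ form an ideal. So we need only check the generators of $J$. The elements (R2) and (R3) are specialized words, hence eigenvectors. For (R1), only $D_i$ acts nontrivially on $C_i$. It multiplies $Y(x_i^+,u)x_i^-$ by $\xi(u)-\xi(0)$. It multiplies $E_i$ by $\xi(-2\kappa\hbar)-\xi(0)$, because $-\gamma^{-x}F(x)T(x)=\gamma^{-2x}-1$. Therefore
$$D_i(\xi)C_i(u)=\operatorname{Sing}_u\big((\xi(u)-\xi(0))\,C_i(u)\big),$$
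whose coefficients lie in $J$. ∎

## 4. Modules

Given fields $H_i(z),y_i^\pm(z)$ on a module $W$, attach to the letters $\eta_i$ and $x_i^\pm$ the fields $1+\epsilon H_i(z)$ and $y_i^\pm(z)$. Write $a(z)$ for the field attached to a letter $a$.

**Proposition 3.** *The assignment $H_i=Y_W(h_i,z)$, $y_i^\pm=Y_W(x_i^\pm,z)$ identifies φ-coordinated $P$-module structures on $W$ with systems of fields satisfying*

$$\rho_{a,b}(w/z)^{-1}a(z)b(w)=\rho_{b,a}(z/w)^{-1}b(w)a(z)\qquad\text{for all letters }a,b. \tag{4.1}$$

*The two structures have the same morphisms.*

*Proof.* Assume (4.1) and put
$${:}a_1(z_1)\cdots a_n(z_n){:}\ =\prod_{s<s'}\rho_{a_s,a_{s'}}(z_{s'}/z_s)^{-1}\,a_1(z_1)\cdots a_n(z_n).$$
By (4.1) this is invariant under adjacent transpositions, hence symmetric. Its exponents are bounded below in the last variable, so by symmetry it is regular. Define

$$Y_W\Big(\prod_s a_s[u_s],z\Big)=\ {:}\prod_sa_s(ze^{u_s}){:}\ . \tag{4.2}$$

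Then
$$Y_W(\mathbf a,z)Y_W(\mathbf b,w)=\rho_{\mathbf a,\mathbf b}(w/z)\ {:}\prod_s a_s(ze^{u_s})\prod_{s'}b_{s'}(we^{u'_{s'}}){:}\ .$$
Clearing the pole of the first factor and putting $z=we^u$ gives (1.2).

Conversely, let $W$ be a φ-coordinated $P$-module. Taking $b=1$ in (1.2) gives $Y_W(a[u],w)=Y_W(a,we^u)$ for all $a\in P$. Let $N(z,w)$ be the left side of (4.1), and work modulo a power of $\hbar$. By (1.2) and (2.1), for large $k$ the series $(1-w/z)^kN$ is regular, with value $(1-e^{-u})^kY_W(a[u]b,w)$ at $z=we^u$. It is therefore $(1-w/z)^k$ times a regular series.

Since $1-w/z$ is invertible on $W((z))((w))$, the series $N$ is itself regular, and
$$N(we^u,we^{u'})=Y_W(a[u]b[u'],w).$$
The right side of (4.1) has the same value, because $P$ is commutative. This proves (4.1).

The two constructions are inverse because the $h_i,x_i^\pm$ generate $P$. The claim about morphisms follows from (4.2). ∎

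Now change variables. Put

$$H_i^+=\gamma^{\theta}F(\theta)^{-1}\log A_i,\quad H_i^-=-\gamma^{-\theta}F(\theta)^{-1}\log B_i,\quad H_i=H_i^++H_i^-,\quad y_i^+=e_i,\quad y_i^-=f_iA_i^{-1}. \tag{4.3}$$

Explicitly,
$$H_i(z)=h_{i,0}+\sum_{n\ne0}\frac{n(q-q^{-1})}{q^n-q^{-n}}\,\gamma^{-|n|/2}\,h_{i,n}z^{-n},$$
and $H_i^\pm$ consists of $h_{i,0}/2$ and the terms with $\pm n>0$. The scalar coefficients are units of $K$. Fields involving only nonpositive powers of $z$ form a complete algebra, and all fields form a right module over it. Hence (4.3) is a bijection between systems of fields $(\phi_i^\pm,X_i^\pm)$ as in §1.2 and systems of fields $(H_i,y_i^\pm)$.

**Lemma 4.** *Under (4.3), the relations (4.1) are equivalent to (D1), (D2), (D3) and the following consequence of (D4):*
$$\big((z-w)(z-\gamma^{-2}w)\big)^{\delta_{ij}}[e_i(z),f_j(w)]=0. \tag{4.4}$$

*Proof.* Write $g=g_{ij}$ and $p=p_{ij}$. Given (D1), relation (D2) is equivalent to
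$$A_i(z)y_j^\pm(w)=g(w/z)^{\pm1}y_j^\pm(w)A_i(z),\qquad y_j^\pm(z)B_i(w)=g(w/z)^{\pm1}B_i(w)y_j^\pm(z).$$
Since $A_i,B_i\equiv1\pmod\hbar$, we may take logarithms. Thus (D1) and (D2) together are equivalent to
$$\begin{gathered}{}[H_i^\pm(z),H_j^\pm(w)]=0,\qquad [H_i^+(z),H_j^-(w)]=(T(\theta)p)(w/z),\\ [H_i^+(z),y_j^\pm(w)]=\pm p(w/z)\,y_j^\pm(w),\qquad [H_i^-(z),y_j^\pm(w)]=\pm p(z/w)\,y_j^\pm(w).\end{gathered}$$
These are the cases of (4.1) involving an $\eta$, separated according to the signs of the modes.

Assume these relations. Moving the $A^{-1}$'s to the right gives

$$y_i^+(z)y_j^-(w)-g(z/w)\,y_j^-(w)y_i^+(z)=[e_i(z),f_j(w)]\,A_j(w)^{-1}, \tag{4.5}$$

$$(z-q^{d_{ij}}w)\,y_i^-(z)y_j^-(w)=q^{d_{ij}}(z-q^{-d_{ij}}w)\,f_i(z)f_j(w)\,A_i(z)^{-1}A_j(w)^{-1}. \tag{4.6}$$

By (4.5), relation (4.4) is (4.1) for $x_i^+,x_j^-$. By (4.6), relation (D3) says that $(z-q^{d_{ij}}w)y_i^\pm(z)y_j^\pm(w)$ is antisymmetric in $(i,z)$ and $(j,w)$. For $i\neq j$ this is (4.1). For $i=j$, antisymmetry makes the series regular and equal to $z-w$ times a symmetric regular series, which gives (4.1). The converse follows on multiplying (4.1) by $z-w$. ∎

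Define normally ordered products of the $f$'s as for the $e$'s, with $q^{-1}$ in place of $q$. The computation giving (4.6) also gives

$${:}y^-_{i_1}(z_1)\cdots y^-_{i_n}(z_n){:}\ =(\text{a power of }q)\ {:}f_{i_1}(z_1)\cdots f_{i_n}(z_n){:}\ \prod_sA_{i_s}(z_s)^{-1}. \tag{4.7}$$

**Lemma 5.** *A φ-coordinated $P$-module satisfies (D4) if and only if $Y_W$ kills (R1).*

*Proof.* For $i\ne j$, (D4) is (4.4). Let $i=j$ and $\rho=\rho_{x_i^+,x_i^-}$. The left side of (4.5) is ${:}y_i^+(z)y_i^-(w){:}$ times the difference of the expansions of $\rho(\zeta)$ at $0$ and at $\infty$, where $\zeta=w/z$. By the residue theorem, this difference is $\operatorname{Res}_u\rho(e^{-u})\delta(we^u/z)$. Hence
$$[e_i(z),f_i(w)]A_i(w)^{-1}=\operatorname{Res}_u\delta(we^u/z)\,Y_W\big(Y(x_i^+,u)x_i^-,w\big).$$

On the $H$'s, our normal ordering puts every $H^-$ to the left of every $H^+$. This is because $1+\epsilon H=e^{\epsilon H^-}e^{\epsilon H^+}$, and moving $e^{\epsilon H^+}$ past $e^{\epsilon'H^-}$ produces exactly $\rho_{\eta,\eta}$. So (4.3) gives
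$$Y_W(E_i,w)=B_i(\gamma^{-2}w)A_i(w)^{-1}.$$

Consequently (D4), multiplied on the right by $A_i(w)^{-1}$, says that
$$\operatorname{Res}_u\delta(we^u/z)\,Y_W(C_i(u),w)=0.$$
Equivalently, $\operatorname{Res}_ue^{nu}Y_W(C_i(u),w)=0$ for all $n\in\mathbb Z$. Modulo a power of $\hbar$ this expression is a polynomial in $n$. It vanishes identically exactly when $Y_W(C_i(u),w)=0$. ∎

## 5. The Serre relations

**Lemma 6.** *A φ-coordinated $P$-module satisfies (D5) for a pair $(i,j)$ if and only if $Y_W$ kills the corresponding elements (R2).*

*Proof.* We may assume $i<j$, since reordering $I$ only multiplies normally ordered products by signed monomials in the variables. Let $(x,y,v)$ be $(e_i,e_j,q_i)$ or $(f_i,f_j,q_i^{-1})$. Put
$$t=v^2,\quad\lambda=v^{a_{ij}},\quad m=1-a_{ij},\quad w_s=\lambda t^sw,\quad N_s=\ {:}x(w_0)\cdots x(w_{s-1})y(w){:}\ .$$
The set $\{w_0,\dots,w_{m-1}\}$ is unchanged by $v\mapsto v^{-1}$. So, by (4.2) and (4.7), the element (R2) is killed if and only if $N_m=0$.

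Write $x(z)=\sum x_nz^{-n}$, and define
$$\Theta_0=y(w),\qquad \Theta_{k+1}=x_0\Theta_k-\lambda t^k\Theta_kx_0 .$$
By the $q$-binomial theorem, $\Theta_m$ is a nonzero rational multiple of the constant term of (D5) in $z_1,\dots,z_m$. Using only (D3), we shall prove
$$\Theta_m=N_m .$$

This identity implies the lemma. Certainly (D5) then gives $N_m=0$. Conversely, suppose $N_m=0$. Replacing $x(z)$ by $\xi(z)x(z)$, with $\xi\in\mathbb C[z^{\pm1}]$, preserves (D3) and the vanishing of $N_m$. So the symmetric series (D5) has zero constant term against every $\xi(z_1)\cdots\xi(z_m)$. By polarization it vanishes.

In the proof of the identity we use
$$\langle n\rangle=1+t^{-1}+\dots+t^{1-n},\qquad \mu_s=\lambda^{-1}-\lambda t^s,\qquad \alpha_s=\langle s+1\rangle\mu_s,\qquad\alpha_{-1}=0 .$$

*Step 1: half-currents.* Let $Z(z)=\sum_{n\ge0}x_nz^{-n}$ and $Z_s=Z(w_s)$. Abbreviate $Z=Z(z)$ and $Z'=Z(z')$. The terms of $(z-tz')x(z)x(z')=(tz-z')x(z')x(z)$ with both exponents nonpositive give
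$$(z-tz')ZZ'-(tz-z')Z'Z=z(x_0Z'-tZ'x_0)+z'(x_0Z-tZx_0).$$
Setting $z=z'$ gives $x_0Z-tZx_0=(1-t)Z^2$. Setting $z=w_s$ and $z'=w_{s-1}$, and cancelling $1-t$, then gives
$$(Z_{s-1}-Z_s)Z_s=tZ_{s-1}(Z_{s-1}-Z_s).$$
Iterate the first identity, and apply the second to the telescoping sum for $Z_{s-1}^{n+1}-Z_s^{n+1}$. This gives

$$x_0Z^n-t^nZ^nx_0=(1-t^n)Z^{n+1}, \tag{5.1}$$

$$Z_{s-1}^{n+1}=Z_s^{n+1}+\langle n+1\rangle(Z_{s-1}-Z_s)Z_s^n. \tag{5.2}$$

*Step 2: commuting $x_0$ with $N_s$.* The contractions telescope:
$$x(z)N_s=(1-w_s/z)^{-1}\,{:}x(z)N_s{:}\ .$$
The ratio of this contraction to the one for $N_sx(z)$ is
$$\Gamma_s(z)=\frac{\lambda z-w}{z-w_0}\prod_{n=0}^{s-1}\frac{tz-w_n}{z-w_{n+1}}=\frac{t^s(\lambda z-w)(z-w_{-1})}{(z-w_{s-1})(z-w_s)}=\lambda t^s+\frac{\alpha_s}{1-z/w_s}-\frac{\alpha_{s-1}}{1-z/w_{s-1}} .$$
Expanding $\Gamma_s$ in nonnegative powers of $z$, we obtain
$$x(z)N_s-\Gamma_s(z)N_sx(z)=\delta(w_s/z)N_{s+1}.$$
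The constant term in $z$ is

$$x_0N_s-\lambda t^sN_sx_0=N_{s+1}+N_s(\alpha_sZ_s-\alpha_{s-1}Z_{s-1}). \tag{5.3}$$

Evaluating $\Gamma_s(0)$ also gives $\lambda t^s+\alpha_s-\alpha_{s-1}=\lambda^{-1}t^{-s}$.

*Step 3: the recursion.* Let $\binom ks$ denote the Gaussian binomial coefficient built from the $\langle n\rangle$. We claim that

$$\Theta_k=\sum_{s=0}^kc_{k,s}\,N_sZ_s^{k-s},\qquad c_{k,s}=\binom ks\mu_s\mu_{s+1}\cdots\mu_{k-1}. \tag{5.4}$$

This is clear for $k=0$. Put $n=k-s$ and $c_{k,-1}=0$. By (5.1) and (5.3), the operation $X\mapsto x_0X-\lambda t^kXx_0$ sends $N_sZ_s^n$ to
$$N_{s+1}Z_s^n+N_s\Big((\lambda^{-1}t^{-s}-\lambda t^k)Z_s^{n+1}-\alpha_{s-1}(Z_{s-1}-Z_s)Z_s^n\Big).$$
Thus $N_{k+1}$ occurs in $\Theta_{k+1}$ with coefficient $1$. For $s\le k$, collect the terms beginning with $N_s$, and rewrite $c_{k,s-1}Z_{s-1}^{n+1}$ by (5.2). The terms in $(Z_{s-1}-Z_s)Z_s^n$ cancel, because $\langle n+1\rangle c_{k,s-1}=\alpha_{s-1}c_{k,s}$. The remaining coefficient of $N_sZ_s^{n+1}$ is
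$$c_{k,s-1}+(\lambda^{-1}t^{-s}-\lambda t^k)c_{k,s}=c_{k+1,s}.$$
To check this equality, factor out $\mu_s\cdots\mu_{k-1}$ and compare the terms in $\lambda^{-1}$ and in $\lambda$. They are the two Pascal rules
$$\binom{k+1}s=\binom k{s-1}+t^{-s}\binom ks=t^{s-k-1}\binom k{s-1}+\binom ks .$$
This proves (5.4). Since $\mu_{m-1}=0$, only the term $s=m$ survives when $k=m$. Hence $\Theta_m=N_m$. ∎

**Proof of (A).** By (1.2), the kernel of $Y_W$ is an ideal. So φ-coordinated $V$-modules are the φ-coordinated $P$-modules that kill (R1) and (R2). By Proposition 3 and Lemmas 4–6, these are exactly the systems of fields satisfying (D1)–(D5). The correspondence is the identity on underlying modules and on morphisms. Proposition 2 supplies the quantum vertex algebra structure. ∎

## 6. Integrability

Let $\ell\in\mathbb Z_{>0}$ and let $W$ be a restricted module of level $\ell$. Fix $i$, and put $k=k_i$ and $A=A_i$. Let $(x,\bar x,B(z),v)$ be either
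$$(e_i,\ f_i,\ B_i(z),\ q_i)\qquad\text{or}\qquad(f_i,\ e_i,\ B_i(\gamma^{-2}z),\ q_i^{-1}).$$
Put $t=v^2$ and $g(\zeta)=(t-\zeta)/(1-t\zeta)$. In both cases,
$$\begin{gathered}A(z)x(w)=g(w/z)x(w)A(z),\qquad x(z)B(w)=g(w/z)B(w)x(z),\\ (v-v^{-1})[x(z),\bar x(w)]=A(z)\delta(w/z)-B(z)\delta(t^{-k}w/z).\end{gathered}$$
Define
$$M_n(z)=\ {:}x(z)x(tz)\cdots x(t^{n-1}z){:}\ .$$
By (4.2) and (4.7), after rescaling $z$ in the second case, $Y_W$ kills the corresponding element (R3) if and only if $M_{k+1}=0$.

**Lemma 7.** *If $M_{k+1}\equiv0\pmod\hbar$, then $M_{k+1}=0$.*

*Proof.* Let $N={:}x(z_1)\cdots x(z_n){:}$, and let $N^{(s)}$ be the same product with $x(z_s)$ omitted. Apply the Leibniz rule, moving each $A$ to the right and each $B$ to the left. This gives
$$\begin{aligned}(v-v^{-1})[N,\bar x(w)]={}&\sum_s\Big(\prod_{s'\ne s}\frac{tz_s-z_{s'}}{z_s-z_{s'}}\Big)N^{(s)}A(z_s)\,\delta(w/z_s)\\&-\sum_s\Big(\prod_{s'\ne s}\frac{z_s-tz_{s'}}{z_s-z_{s'}}\Big)B(z_s)N^{(s)}\,\delta(t^{-k}w/z_s),\end{aligned}$$
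understood after multiplication by $\prod_{s<s'}(z_s-z_{s'})$.

Each coefficient in $w$ is regular in $z_1,\dots,z_n$. So we may put $z_s=t^{s-1}z$ and then cancel the multiplier, since $W$ is torsion-free. Only $s=n$ survives in the first sum, and only $s=1$ in the second:
$$(v-v^{-1})[M_n(z),\bar x(w)]=\frac{t^n-1}{t-1}\Big(M_{n-1}(z)A(t^{n-1}z)\,\delta(t^{1-n}w/z)-B(z)M_{n-1}(tz)\,\delta(t^{-k}w/z)\Big).$$
Multiplying by $w/z-t^k$ removes the last term:
$$(w/z-t^k)[M_n(z),\bar x(w)]=\frac{t^n-1}{t-1}\cdot\frac{t^{n-1}-t^k}{v-v^{-1}}\ M_{n-1}(z)A(t^{n-1}z)\,\delta(t^{1-n}w/z).$$

Let $o_n\in\mathbb N\cup\{\infty\}$ be the $\hbar$-adic order of $M_n$. For $n>k+1$ the scalar on the right is a unit of $K$, and $A$ is invertible. Hence $o_{n-1}\ge o_n$ for $n>k+1$.

On the other hand, ${:}M_{k+1}(z)M_{k+1}(z'){:}$ equals $M_{k+1}(z)M_{k+1}(z')$ times a scalar series over $K$. Its value at $z'=t^{k+1}z$ is $M_{2k+2}(z)$. Therefore
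$$o_{k+1}\ \ge\ o_{2k+2}\ \ge\ 2\,o_{k+1},$$
so $o_{k+1}$ is $0$ or $\infty$. ∎

**Proof of (B).** Reduce (4.1) and (D4) modulo $\hbar$, using
$$A_i=1+2\hbar H_i^++O(\hbar^2),\qquad B_i=1-2\hbar H_i^-+O(\hbar^2).$$
The fields $e_i,f_i,H_i/r_i$ then make $W/\hbar W$ a restricted $\widehat{\mathfrak{sl}}_2$-module of level $k_i$. On it, $M_{k_i+1}(z)$ reduces to $x(z)^{k_i+1}$.

By Lemma 7, $W$ is an $L$-module if and only if $e_i(z)^{k_i+1}=f_i(z)^{k_i+1}=0$ on $W/\hbar W$ for every $i$. By (F1), this holds if and only if all $X^\pm_{i,n}$ are locally nilpotent on $W/\hbar W$. That is equivalent to local nilpotence modulo every power of $\hbar$.

Finally, $h_{i,0}$ is the constant term of $Y_W(h_i,z)$. The formulas (4.2) and (4.3) commute with rescaling the variable, so $[d,a(z)]=-za'(z)$ holds for the Drinfeld currents exactly when it holds for all vertex operators. Thus the two notions of weight module agree. ∎

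## 7. The classical limit

**Proof of (C).** By (3.2), $S\equiv1\pmod\hbar$. So $\bar L=L/\hbar L$ is a vertex algebra, generated by the $h_i$ and $x_i^\pm$. From (2.1) and (R1), the singular parts of their products are
$$Y(h_i,u)h_j\sim\frac{\kappa d_{ij}}{u^2},\qquad Y(h_i,u)x_j^\pm\sim\pm\frac{d_{ij}x_j^\pm}u,\qquad Y(x_i^+,u)x_j^-\sim\frac{\delta_{ij}}{r_i}\Big(\frac{h_i}u+\frac\kappa{u^2}\Big).$$
Also $Y(x_i^\pm,u)x_j^\pm$ has a pole of order at most $1-\delta_{ij}$. By the commutator formula, the first four relations of (F2) hold with $c=\ell$.

Relation (R3) becomes $((x_i^\pm)_{-1})^{k_i+1}1=0$, so $Y(x_i^\pm,z)^{k_i+1}=0$. By (F1), the $i$-th copy of $\mathfrak{sl}_2$ acts integrably on $\bar L$. For $j\neq i$, the vector $x_j^\pm$ has weight $\pm a_{ij}$ and is killed by $(x_i^\mp)_0$. Hence
$$((x_i^\pm)_0)^{1-a_{ij}}x_j^\pm=0.$$
The modes of $x_i^\pm$ commute, and the positive ones kill $x_j^\pm$. So the commutator formula gives the last relation of (F2).

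Thus $\bar L$ is a quotient of the affine vacuum vertex algebra of level $\ell$. For a long simple root we have $r_i=r$, so $k_i=\ell$. By (F2), $\bar L$ is a quotient of the simple algebra $L_{\hat{\mathfrak g}}(\ell,0)$.

By (B) and (F3), $L$ has a nonzero module. So $L\ne0$, and hence $\bar L\ne0$. Therefore $\bar L\cong L_{\hat{\mathfrak g}}(\ell,0)$, with $h_i,x_i^\pm$ corresponding to the generators of the same names. ∎

## 8. These are Kong's algebras

This section only compares definitions. Kong's auxiliary algebra $F_\tau(A,\ell)$ [K1, §§5–6] is the universal module with fields satisfying
$$\rho_{a,b}(e^{w-z})^{-1}a(z)b(w)=\rho_{b,a}(e^{z-w})^{-1}b(w)a(z)$$
and with a vector $w_0$ on which these fields have no negative powers of $z$.

By (2.3), $(P,1)$ is such a module. In any such module, define normally ordered products as in Proposition 3, using these additive contractions. Then ${:}\prod a_s(u_s){:}\,w_0$ is symmetric and has no negative powers of the last variable, so it is a power series. The map
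$$\prod_s a_s[u_s]\longmapsto\ {:}\prod_s a_s(u_s){:}\,w_0$$
intertwines the fields by (2.1), and it is the only such map sending $1$ to $w_0$. Thus $P=F_\tau(A,\ell)$. It remains to compare the relations.

*The element $E_i$.* Let $\beta=-\gamma^{-\partial}F(\partial)h_i$. By (2.1),
$$Y(\beta,u)\beta^n=\beta[u]\beta^n+n\big(G_{ii}(u+2\kappa\hbar)-G_{ii}(u)\big)\beta^{n-1},\qquad G_{ii}(u)=\log\frac{\sinh(u/2-r_i\hbar)}{\sinh(u/2+r_i\hbar)} .$$
The constant term in $u$ of the bracket is $c_0=\log\big(F(r_i-\kappa)/F(r_i+\kappa)\big)$. So $\beta_{-1}$ acts on polynomials in $\beta$ as $\beta+c_0\,d/d\beta$. Hence
$$E_i=e^{-c_0/2}\exp(\beta_{-1})1,$$
which is Kong's $E(h_i)$.

*Relation (R1).* Our $C_i(u)$ is his series $A_i(z)$. He imposes its coefficients of $u^{-1}$ and $u^{-2}$; the second is printed with a sign slip in his definition. These two generate the others, because $\operatorname{Sing}_u\big(u(u+2\kappa\hbar)C_i(u)\big)=0$.

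*Relations (R2) and (R3).* He uses $((x_i^\pm)_0)^{1-a_{ij}}x_j^\pm$ and $((x_i^\pm)_{-1})^{k_i}x_i^\pm$. Truncate the products in (R2) and (R3) to $s<n$. The contraction of $x_i^\pm$ with these truncated elements telescopes to
$$\frac{\nu_{ij}}{1-q_i^{a_{ij}+2n}\zeta}\qquad\text{and}\qquad\frac{1-\zeta}{1-q_i^{2n}\zeta},$$
respectively. Taking residues in (2.1) shows that $(x_i^\pm)_0$, respectively $(x_i^\pm)_{-1}$, appends the factor with $s=n$, up to a unit of $K$. So his elements are unit multiples of (R2) and (R3).

Hence $V$ and $L$ are exactly his $V_{\hat{\mathfrak g},\hbar}(\ell,0)$ and $L_{\hat{\mathfrak g},\hbar}(\ell,0)$.

## References

- [AB] I. Anguelova, M. Bergvelt, *$H_D$-quantum vertex algebras and bicharacters*, arXiv:0706.1528.
- [Be] J. Beck, *Braid group action and quantum affine algebras*, Comm. Math. Phys. 165 (1994).
- [Bo] R. Borcherds, *Quantum vertex algebras*, arXiv:math/9903038.
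- [CJKT1] F. Chen, N. Jing, F. Kong, S. Tan, *Twisted quantum affinizations and quantization of extended affine Lie algebras*, Trans. Amer. Math. Soc.; arXiv:2006.14783.
- [CJKT2] F. Chen, N. Jing, F. Kong, S. Tan, *Drinfeld type presentations of loop algebras*, arXiv:1902.00207.
- [DJ] J. Ding, N. Jing, *On a combinatorial identity*, arXiv:math/9906077.
- [DLM] C. Dong, H. Li, G. Mason, *Regularity of rational vertex operator algebras*, Adv. Math. 132 (1997), 148–166.
- [DM] J. Ding, T. Miwa, *Quantum current operators I*, Publ. RIMS 33 (1997), 277–284.
- [Dr] V. Drinfeld, *A new realization of Yangians and quantized affine algebras*, Soviet Math. Dokl. 36 (1988), 212–216.
- [EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras V*, Selecta Math. 6 (2000).
- [En] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, arXiv:math/9809036.
- [FJ] I. Frenkel, N. Jing, *Vertex representations of quantum affine algebras*, Proc. Nat. Acad. Sci. USA 85 (1988), 9373–9377.
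- [JKLT] N. Jing, F. Kong, H. Li, S. Tan, *Deforming vertex algebras by vertex bialgebras*, Commun. Contemp. Math., doi:10.1142/S0219199722500675.
- [K1] F. Kong, *Quantum affine vertex algebras associated to untwisted quantum affinization algebras*, arXiv:2212.04888.
- [K2] F. Kong, *Filtration and gradation of quantum affine vertex algebras*, arXiv:2607.11750.
- [Ko] S. Kožić, *On the quantum affine vertex algebra associated with trigonometric R-matrix*, arXiv:1908.06517; *h-adic quantum vertex algebras in types B, C, D and their φ-coordinated modules*, arXiv:2107.10184.
- [Li1] H. Li, *ħ-adic quantum vertex algebras and their modules*, Comm. Math. Phys. 296 (2010), 475–523.
- [Li2] H. Li, *φ-coordinated quasi-modules for quantum vertex algebras*, Comm. Math. Phys. 308 (2011), 703–741.
- [LL] J. Lepowsky, H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Birkhäuser, 2004.
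- [Lu] G. Lusztig, *Quantum deformations of certain simple modules over enveloping algebras*, Adv. Math. 70 (1988), 237–249.
- [MRY] R. Moody, S. Eswara Rao, T. Yokonuma, *Toroidal Lie algebras and vertex representations*, Geom. Dedicata 35 (1990), 283–307.
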